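\documentclass[12pt,oneside]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}[thm]{Main Theorem}
\newtheorem{claim}[thm]{Claim}
\newtheorem{conclusion}[thm]{Conclusion}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{observation}[thm]{Observation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\seqs}[1]{{}^{\omega>}#1}
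\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\nor}{nor}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{The Automorphism Tower of a Lie Group, With and Without Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wielandt proved that the automorphism tower of a finite centerless group is
finite, and Schenkman proved the analogue for finite dimensional Lie algebras.
We show that for Lie groups the length of the tower is decided by the axiom of
choice. In $ZFC$, an explicit centerless group of real $32\times32$ matrices has
a tower of height exactly $(2^{\aleph_0})^+$. If all sets of reals have the
Baire property, then the same group is complete, and every centerless connected
Lie group has a countable tower.\\
The construction also gives, in $ZFC$, a countable linear group of height
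$\omega_1$, and a topologically finitely generated pro-$2$ group of height
$(2^{\aleph_0})^+$. The new automorphisms are differential operators of
transfinite order on the ground field.
\end{abstract}
\maketitle

\section{Introduction}

\subsection*{Background}

A centerless group $G$ is identified with the group of inner automorphisms in
$\Aut(G)$, which is centerless as well. Repeating this, and taking unions at
limits, gives the automorphism tower $\langle G^\alpha\mid\alpha\in\mathbf{ord}\rangle$.
Its height $\tau_G$ is the least $\alpha$ with $G^{\alpha+1}=G^\alpha$.
Automorphisms are always those of the abstract group.

The classical theorems say that small groups have short towers. For centerless
$G$, the height is finite if $G$ is finite (Wielandt \cite{Wi}) or \v Cernikov
(Rae and Roseblade \cite{RR}). It is countable if $G$ is polycyclic (Hulse
\cite{Hu}), or just finitely generated (Thomas \cite{Th2}). Schenkman \cite{Sc}
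proved that the derivation tower of a finite dimensional centerless Lie algebra
is finite.

For arbitrary infinite centerless $G$, Thomas \cite{Th1,Th2} proved
$\tau_G<(2^{|G|})^+$. Kaplan and Shelah \cite{KS} removed the axiom of choice
from this theorem: $ZF$ proves $\tau_G<\theta_{\mathcal P(\seqs G)}$. They also
showed that the tower is computed correctly in every inner model containing $G$
and $\mathcal P(\seqs G)$.

Thomas \cite{Th2} asked whether $\tau_G\ge|G|^+$ can occur for infinite $G$. Just,
Shelah and Thomas \cite{JST} showed that it consistently does, and Shelah
\cite{Sh810} found such towers in $ZFC$ at strong limit singular cardinals of
uncountable cofinality. Recently Halevi and Kaplan \cite{HK} gave, in $ZFC$ and
for every infinite $\kappa$, a centerless group of cardinality $\kappa$ and height
$\kappa^+$. Hamkins and Thomas \cite{HT} showed that the height of a group can
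depend on the model of set theory.

All these examples are obtained by coding. A normalizer tower is built in the
automorphism group of a structure, the structure is turned into a field $F$, and
the group has the form $PGL_2(F)\rtimes H$ with $H\le\Aut(F)$. This leaves open
whether tall towers, and the dependence on set theory, can occur in the
classical families of groups. We show that they occur for Lie groups, and that
tall towers also occur for countable linear groups and for compact $2$-adic
analytic groups. We know of no earlier uncountable tower in any of these
classes.

\subsection*{Results}

Write $\fc=2^{\aleph_0}$.

\begin{thm}\label{thm:A}
There is a connected linear algebraic group $\bG\le GL_{32}$, defined over $\Q$,
such that $G=\bG(\R)$ is centerless and the following hold.
\begin{enumerate}
\item $(ZFC)$ $\tau_G=\fc^+$. The identity component of $G$ is a centerless
connected Lie group, also of height $\fc^+$.
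\item $(ZF)$ $G$ is complete if and only if the field $\R$ has no nonzero
derivation. Otherwise $\omega\le\tau_G\le\theta_\R$. If some transcendence basis
of $\R$ can be mapped onto $\R$, then $\tau_G=\theta_\R$.
\end{enumerate}
\end{thm}

No such example can be found without a fragment of choice beyond $DC$. Let $BP$
be the statement that every set of reals has the Baire property.

\begin{thm}\label{thm:B}
$(ZF+DC+BP)$ The group $\bG(\R)$ is complete, and $\tau_H<\omega_1$ for every
centerless connected Lie group $H$.
\end{thm}

So the statement ``every centerless connected Lie group has a countable
automorphism tower'' is independent of $ZF+DC$ (Conclusion \ref{con:indep}). The
same algebraic group gives two more examples.

\begin{thm}\label{thm:C}
$(ZFC)$
\begin{enumerate}
\item If $K$ is a rigid field of characteristic $0$ and infinite transcendence
degree, then $\bG(K)$ is centerless of height $|K|^+$. In particular some
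countable centerless linear group has height $\omega_1$.
\item Every compact open subgroup of $\bG(\Q_2)$ is centerless of height
$\fc^+$. In particular some centerless, topologically finitely generated
pro-$2$ group has height $\fc^+$.
\end{enumerate}
\end{thm}

By (2), Wielandt's theorem does not pass to inverse limits of finite groups, and
Thomas' theorem on finitely generated groups does not pass to topologically
finitely generated ones.

Theorems \ref{thm:A} and \ref{thm:C}(1) come from an exact description of the
tower, valid in $ZF$ (Main Theorem \ref{thm:main}). If $K$ is rigid, then
$\bG(K)^\alpha$ is obtained from $\bG(K)$ by allowing one matrix entry to be a
differential operator on $K$ of order $<1+\alpha$. Normally a diagonal
automorphism would rescale this entry and stop the process at once. We exclude
it by making the unipotent radical act along two paths of different lengths.

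Several ingredients are known. That derivations of the field give discontinuous
homomorphisms into non-reductive groups goes back to Borel and Tits \cite{BT}.
Perfect, non-semisimple Lie algebras without outer derivations appear in
\cite{Be}. Differential operators of transfinite order were studied by
Positselski \cite{Po}, who realized every ordinal as an order on a polynomial
ring; Claim \ref{cla:lower} is a choiceless version of this for fields. The
closest earlier work is \cite{HK}, where the tower is also governed by the
ascending series of fixed points of a group acting on an abelian group. There
the module is constructed for the purpose and then coded. Here it consists of
additive maps of the ground field, and no coding is used.

We do not determine the supremum of the heights of all centerless Lie groups.
Nor do we settle the problem of how tall the tower of a finite group with
nontrivial center can be (see \cite{Ha}).

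\subsection*{A note about reading this paper}

Sections \ref{sec:group}--\ref{sec:height} are carried out in $ZF$ and prove
Theorems \ref{thm:A} and \ref{thm:C}(1). A reader who assumes choice may read
$\theta_A$ as $|A|^+$ throughout. The step on which everything depends is Claim
\ref{cla:pentagon}. Section \ref{sec:baire} proves Theorem \ref{thm:B}, and
Section \ref{sec:2adic} proves Theorem \ref{thm:C}(2). These two sections are
independent of each other.

\begin{notation}\mbox{}
\begin{enumerate}
\item As in \cite{KS}, $\theta_A$ is the least ordinal $\alpha>0$ onto which $A$
cannot be mapped, and $\seqs A$ is the set of finite sequences from $A$.
\item For $H\le X$, $\nor_X(H)$ is the normalizer. Its iterates
$\nor^\alpha_X(H)$ are defined with unions at limits.
\item A group is complete if it is centerless and has height $0$. A field is
rigid if it has no nontrivial automorphism. The fields $\R$ and $\Q_2$ are rigid.
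\item For a vector space $V$ over $K$, $\End(V)$ and $\Aut(V)$ refer to the
\emph{additive group} of $V$, while ``linear'' means $K$-linear. An element of $K$
is identified with multiplication by it.
\item $[x,y]$ always means $xy-yx$. We apply $\exp$ to nilpotent maps and $\log$
to unipotent maps. Both are then polynomials with rational coefficients.
\end{enumerate}
\end{notation}

\section{The Algebraic Group}\label{sec:group}

Fix a field $K$ of characteristic $0$. Let $\fs=\mathfrak{sl}_2(K)$, and for
$j<\omega$ let $S_j$ be its irreducible module of dimension $2j+1$. The group
$PGL_2(K)$ also acts on $S_j$, and $S_1$ is the adjoint module.

\begin{defn}\mbox{}
\begin{enumerate}
\item Let $V=V_0\oplus\dots\oplus V_6$, where
\[
(V_0,V_1,V_2,V_3,V_4,V_5,V_6)=(S_0,S_2,S_1,S_3,S_4,S_2,S_0).
\]
So $\dim V=31$. Put $V_{\ge i}=\bigoplus_{j\ge i}V_j$. Fix basis vectors $v_0$ of
$V_0$ and $v_6$ of $V_6$. We regard $\fs$ and $PGL_2(K)$ as acting on $V$.
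\item Consider the diagram with the seven arrows
\[
0\to1,\qquad 1\to2\to5,\qquad 1\to3\to4\to5,\qquad 5\to6 .
\]
By the Clebsch--Gordan rule, $S_l$ occurs in $S_2\otimes S_k$ when
$|k-2|\le l\le k+2$. So for each arrow $i\to j$ we can fix a nonzero equivariant
bilinear map $S_2\times V_i\to V_j$, defined over $\Q$. Write it as
$(r,v)\mapsto\rho_{ij}(r)v$, and let $\rho(r)=\sum_{i\to j}\rho_{ij}(r)$, a
linear map of $V$.
\item Let $\fn$ be the Lie algebra generated by $\rho(S_2)$, and let
$\fp=\fs\oplus\fn$.
\end{enumerate}
\end{defn}

The diagram has paths of lengths $2$ and $3$ from $1$ to $5$, but no arrow has
the same ends as a longer path.

\begin{defn}\mbox{}
\begin{enumerate}
\item $\widehat N=\{g\in\Aut(V)\mid g\fp g^{-1}=\fp\}$, and $N$ is the subgroup
of linear maps in $\widehat N$.
\item $\widehat G=V\rtimes\widehat N$ and $\bG(K)=V\rtimes N$, viewed as groups of
maps $v\mapsto gv+w$. For such a map $x$ we write $\bar x=g$.
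\item For $T\in\End(K)$ let $\widetilde T\in\End(V)$ vanish on $V_{\ge1}$ and
send $av_0$ to $T(a)v_6$. Let $E=\{\widetilde T\mid T\in\End(K)\}$.
\item $\fu=\{y\in\End(V)\mid yV_{\ge i}\subseteq V_{\ge i+1}\text{ for all }i\}$.
\end{enumerate}
\end{defn}

Since $\fp$ is defined over $\Q$, $\bG(K)$ is the group of $K$-points of an
algebraic group $\bG\le GL_{32}$ defined over $\Q$.

\begin{observation}\label{obs:basic}\mbox{}
\begin{enumerate}
\item $\fn=\rho(S_2)\oplus[\fn,\fn]$ and $\fn\subseteq\fu$. The algebra $\fp$ is
perfect, has radical $\fn$, and is additively generated by its nilpotent
elements.
\item $\fp V=V_{\ge1}$ and $\fn V_{\ge1}=V_{\ge2}$. The $\fp$-module generated by
$V_1$ is $V_{\ge1}$. The vectors killed by $\fp$ form $V_6$.
\item $N$ contains $K^\times$, $PGL_2(K)$, and $\exp x$ for each nilpotent
$x\in\fp$.
\end{enumerate}
\end{observation}

\begin{proof}
The sum in (1) is direct because elements of $[\fn,\fn]$ have no component
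$V_0\to V_1$. Perfectness follows from $[\fs,\rho(S_2)]=\rho(S_2)$. For (2), the
span of $\rho(S_2)V_i$ is the sum of the $V_j$ with $i\to j$, since these $V_j$
are irreducible and pairwise non-isomorphic. The rest is immediate.
\end{proof}

\begin{claim}\label{cla:commutant}
The centralizer of $\fp$ in $\End(V)$ is $K\oplus E$.
\end{claim}

\begin{proof}
We have $\fp E=E\fp=0$, so $K\oplus E$ centralizes $\fp$. Conversely, let
$\varphi\in\End(V)$ centralize $\fp$. Take the standard basis $e,f,h$ of $\fs$.
The Casimir operator $\Omega=ef+fe+\frac12h^2$ acts on $S_j$ as the integer
$2j(j+1)$. For each $a\in K$, $\varphi$ commutes with
$a\Omega=(ae)f+(af)e+\frac12(ah)h$. Hence $\varphi$ preserves each of
\[
V_0\oplus V_6,\quad V_1\oplus V_5,\quad V_2,\quad V_3,\quad V_4,
\]
and is linear on the last four.

By Schur's lemma, after subtracting a scalar we may assume $\varphi V_2=0$. Also,
for $v\in V_1$ we have $\varphi v=av+bv'$, where $a,b\in K$ are constants and
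$v\mapsto v'$ is a fixed isomorphism $V_1\to V_5$. For $r\in S_2$,
\[
a\rho_{12}(r)v+a\rho_{13}(r)v+b\rho_{56}(r)v'=\rho(r)\varphi v=\varphi\rho(r)v\in V_3 .
\]
So $a=b=0$. Thus $\varphi$ kills $V_1$, and hence $V_{\ge1}$. Now
$\fp\varphi V=\varphi\fp V=0$, so $\varphi V\subseteq V_6$ and $\varphi\in E$.
\end{proof}

The next claim says that the top and the bottom of $V$ cannot be rescaled
independently.

\begin{claim}\label{cla:pentagon}
Every $g\in N$ has the form $c\,p\,u$ with $c\in K^\times$, $p\in PGL_2(K)$ and
$u\in1+\fu$.
\end{claim}

\begin{proof}
Any two Levi subalgebras of $\fp$ are conjugate under $\exp\fn\subseteq1+\fu$
(Malcev; see \cite[Chapter III]{Ja}), and the linear automorphisms of $\fs$ are
induced by $PGL_2(K)$. Moreover $K^\times$ and $PGL_2(K)$ normalize $1+\fu$. So we
may assume that $g$ centralizes $\fs$.

The map $g$ normalizes $\fn$, so it preserves $V_{\ge2}$. By Schur's lemma, $g$
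is the sum of nonzero scalars $c_i$ on the spaces $V_i$ and of two more
components, $V_0\to V_6$ and $V_1\to V_5$. For the same reason $g$ acts on
$\fn/[\fn,\fn]\cong S_2$ as a nonzero scalar $t$. Hence
\[
g\rho(r)=\bigl(t\rho(r)+n_r\bigr)g,\qquad n_r\in[\fn,\fn].
\]
Fix an arrow $i\to j$ and compare the components $V_i\to V_j$ of the two sides.
A term involving $n_r$, or one of the two extra components of $g$, could
contribute only if there were a path of length at least $2$ from $i$ to $j$.
There is none, so $c_j=tc_i$.

The two paths from $1$ to $5$ now give $t^2c_1=c_5=t^3c_1$. So $t=1$, all the
$c_i$ are equal, and $g\in c_0(1+\fu)$.
\end{proof}

Applied over an algebraically closed field, the claim shows that $\bG$ is an
extension of $GL_1\times PGL_2$ by a unipotent group. So $\bG$ is connected.

\begin{conclusion}\label{con:Nhat}
Assume that $K$ is rigid.
\begin{enumerate}
\item $\widehat N=N(1+E)$, and so $\widehat G=\bG(K)(1+E)$.
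\item There are homomorphisms $\chi:\widehat N\to K^\times$ and
$\pi:\widehat N\to PGL_2(K)$ with $g\in\chi(g)\pi(g)(1+\fu)$ for all $g$.
\item If $g\in\widehat N$, $c=\chi(g)$ and $T\in\End(K)$, then
$g\widetilde Tg^{-1}=\widetilde{cTc^{-1}}$.
\end{enumerate}
\end{conclusion}

\begin{proof}
(1) By Claim \ref{cla:commutant}, $1+E\le\widehat N$. Let $g\in\widehat N$. It
preserves $V_{\ge1}$ and $V_6$, so $gE=Eg=E$. It normalizes the ring $K\oplus E$,
so it induces an automorphism of $(K\oplus E)/E\cong K$, which is trivial. Thus
$ga-ag\in E$ for all $a\in K$. In particular $g$ is linear on $V_{\ge1}$. Let
$g_0$ be the linear map agreeing with $g$ on $V_{\ge1}$ and at $v_0$. Then
$g-g_0\in E$, so $g^{-1}g_0\in1+E$ and $g_0\in N$.

(2) By (1) and Claim \ref{cla:pentagon}, $g$ acts on all the quotients
$V_{\ge i}/V_{\ge i+1}$ as a single element of $K^\times\times PGL_2(K)$. This
element is determined by the action.

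(3) The map $g$ acts as $c$ on both $V/V_{\ge1}$ and $V_6$.
\end{proof}

We extend $\chi$ and $\pi$ to $\widehat G$ through $x\mapsto\bar x$.

\section{The Automorphism Tower as a Normalizer Tower}\label{sec:nor}

In this section and the next, $K$ is rigid. We identify $V$ with the group of
translations.

\begin{defn}
A subgroup $H\le\widehat G$ is \emph{large} if:
\begin{enumerate}
\item[(a)] every $v\in V$ has a positive integer multiple in $H$;
\item[(b)] for every nilpotent $x\in\fp$ there is an integer $n\ge1$ with
$\exp(nx)\in H$;
\item[(c)] $H$ contains the multiplication $z$ by some integer $m\ge2$.
\end{enumerate}
\end{defn}

The group $\bG(K)$ is large, and so is any subgroup of $\widehat G$ containing a
large one. Fix a large $H$, and $z,m$ as in (c). Let $\bar H$ be its image in
$\widehat N$, and let $V_H=H\cap V$. By (a), only translations centralize $V_H$.
Since $m$ is an integer, it commutes with every additive map.

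We shall use the following remark twice. If $g\in\widehat N$ is unipotent, then
$\chi(g)=1$, because $g$ acts on $V_6$ as $\chi(g)$. So $\pi(g)$ is unipotent on
$S_1$, and $\pi(g)=\exp x$ for a nilpotent $x\in\fs$.

\begin{claim}\label{cla:recover}
If $g\in\Aut(V)$ normalizes $\bar H$, then $g\in\widehat N$.
\end{claim}

\begin{proof}
Let $\fq\subseteq\End(V)$ be the Lie algebra over $\Q$ generated by the
logarithms of the unipotent elements of $\bar H$. Clearly $g$ normalizes $\fq$.
By (b) and Observation \ref{obs:basic}(1), $\fp\subseteq\fq$.

Let $u\in\bar H$ be unipotent, with $\pi(u)=\exp x$. Then $\log u$ and $x$ agree
on each $V_{\ge i}/V_{\ge i+1}$, so $\log u\in\fp+\fu$. Also
$\ad\log u=\log\Ad u$ preserves $\fp$, being a rational polynomial in $\Ad u$.
Therefore $\fp$ is an ideal of $\fq$ and $\fq=\fp+(\fq\cap\fu)$. So $\fq/\fp$ is
nilpotent. As $\fp$ is perfect, it is the last term of the derived series of
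$\fq$, and $g$ normalizes it.
\end{proof}

\begin{claim}\label{cla:char}
$V_H$ is a characteristic subgroup of $H$.
\end{claim}

\begin{proof}
Let $\sigma\in\Aut(H)$, $A=\sigma(V_H)$ and $z'=\sigma(z)$. We show
$A\subseteq V$. By the corresponding properties of $V_H$ and $z$, the subgroup $A$
is abelian, normal and nontrivial, $z'$ is central modulo $A$, and
$z'az'^{-1}=a^m$ for $a\in A$. Note that $A\cap V\ne0$: otherwise $A$ would
centralize $V_H$, and so lie in $V$.

Let $a\in A$ and $v\in V_H$. The translation $(\bar a-1)v$ is a commutator of $a$
and $v$. It lies in $A$, so it commutes with $a$. By (a), $(\bar a-1)^2=0$. A
nontrivial $\exp x$ with $x\in\fs$ has a Jordan block of size $3$ on $S_1$, so
$\pi(a)=1$.

It follows that $\pi(z')$ centralizes $\pi(H)$. By (b) it centralizes $\fs$, so
$\pi(z')=1$. Since $z'$ multiplies a nonzero vector of $A\cap V$ by $m$, we get
$\chi(z')=m$. Thus $\bar z'=mu$ with $u\in1+\fu$.

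Finally, for $a\in A$ write $\bar a=1+y$, where $y^2=0$. The relation
$z'az'^{-1}=a^m$ gives $uyu^{-1}=my$. But $\Ad u$ is unipotent and $m\ne1$, so
$y=0$ and $a\in V$.
\end{proof}

\begin{conclusion}\label{con:nor}
If $H$ is large, then it is centerless and $H^\alpha=\nor^\alpha_{\widehat G}(H)$
for every $\alpha$.
\end{conclusion}

\begin{proof}
An element of $\widehat G$ that centralizes $H$ is a translation commuting with
$z$, so it is trivial. All terms of the normalizer tower are large. So it is
enough to show that every $\sigma\in\Aut(H)$ is conjugation by an element of
$\widehat G$.

By Claim \ref{cla:char} and (a), $\sigma\restriction V_H$ extends uniquely to
some $g\in\Aut(V)$, and $\overline{\sigma(x)}=g\bar xg^{-1}$ for $x\in H$. By
Claim \ref{cla:recover}, $g\in\widehat N$. The homomorphism
$\sigma':H\to\widehat G$ given by $\sigma'(x)=g^{-1}\sigma(x)g$ is the identity
on $V_H$ and satisfies $\overline{\sigma'(x)}=\bar x$. The map $\sigma'(z)$ has a
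fixed point in $V$, since $m\neq 1$. After conjugating by a translation we may
assume $\sigma'(z)=z$.

For any $x\in\widehat G$, the element $zxz^{-1}x^{-1}$ is the translation by
$(m-1)x(0)$. If $x\in H$, it lies in $V_H$ and so is fixed by $\sigma'$. Hence
$\sigma'(x)(0)=x(0)$, and $\sigma'(x)=x$.
\end{proof}

It remains to see which elements of $1+E$ enter at each step. For
$X\le\widehat G$ define the additive group
\[
D(X)=\{T\in\End(K)\mid1+\widetilde T\in X\}.
\]

\begin{claim}\label{cla:step}
If $V_6\le X\le\widehat G$, then
\[
D\bigl(\nor_{\widehat G}(X)\bigr)=\{T\mid[T,c]c^{-1}\in D(X)\text{ for all }c\in\chi(X)\}.
\]
\end{claim}

\begin{proof}
Let $u=1+\widetilde T$, $x\in X$ and $c=\chi(x)$. Put $y=uxu^{-1}x^{-1}$ and
$T'=T-cTc^{-1}=[T,c]c^{-1}$. By Conclusion \ref{con:Nhat}(3),
$\bar y=1+\widetilde{T'}$. Since $u$ acts trivially on $V/V_6$, so does $y$, and
hence $y(0)\in V_6$. Therefore $y\in X$ if and only if $T'\in D(X)$. Replacing $u$
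by $u^{-1}$ only changes the sign of $T'$.
\end{proof}

\section{The Height Without Choice}\label{sec:height}

\begin{defn}
Define $D_\alpha\subseteq\End(K)$ by:
\begin{itemize}
\item $D_0=0$;
\item $D_{\alpha+1}=\{T\mid[T,a]\in D_\alpha\text{ for all }a\in K\}$;
\item $D_\delta=\bigcup_{\alpha<\delta}D_\alpha$ for limit $\delta$.
\end{itemize}
If $T\in D_{\alpha+1}\setminus D_\alpha$, we say that $T$ is a differential
operator of order $\ord(T)=\alpha$.
\end{defn}

\begin{observation}\label{obs:D}\mbox{}
\begin{enumerate}
\item The $D_\alpha$ increase. Each is an additive group closed under
multiplication by $K$ on both sides.
\item $D_1=K$, and $D_2$ is the direct sum of $K$ and the derivations of $K$.
\item If $\ord(T)$ is defined, it equals
$\sup\{\ord([T,a])+1\mid a\in K,\ [T,a]\ne0\}$.
\item If $\partial$ is a nonzero derivation, then $\ord(\partial^n)=n$ for
$n<\omega$.
\end{enumerate}
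\end{observation}

\begin{proof}
For (1) use $[aTb,c]=a[T,c]b$. For (2), let $T\in D_2$ and $\partial=T-T(1)$. Then
$[\partial,a]$ is multiplication by $[\partial,a](1)=\partial(a)$, which is the
Leibniz rule. Clause (3) restates the definition. For (4), the Leibniz rule gives
$\partial^n\in D_{n+1}$, and the $n$-fold bracket of $\partial^n$ with $a$ is
$n!\,\partial(a)^n$.
\end{proof}

\begin{claim}\label{cla:upper}
$(ZF)$ Every differential operator has order $<\theta_{\seqs K}$.
\end{claim}

\begin{proof}
By induction on $\ord(T)$, using Observation \ref{obs:D}(3), every ordinal
$\le\ord(T)$ is the order of some iterated bracket $[\dots[T,a_1],\dots,a_n]$ with
$n\ge0$. This maps $\seqs K$ onto $\ord(T)+1$, if we send to $0$ the sequences
whose bracket vanishes.
\end{proof}

\begin{claim}\label{cla:lower}
$(ZF)$ Let $B$ be a transcendence basis of $K$ over $\Q$, and let
$\omega\le\alpha<\theta_B$. Then some differential operator has order $\ge\alpha$.
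\end{claim}

\begin{proof}
For $b\in B$, the partial derivative with respect to $b$ extends uniquely from
$\Q(B)$ to a derivation $\partial_b$ of $K$. These derivations commute. For finite
$s\subseteq B$ put $\partial_s=\prod_{b\in s}\partial_b$. Each $a\in K$ is
algebraic over $\Q(B_0)$ for some finite $B_0\subseteq B$, and then
$\partial_sa=0$ unless $s\subseteq B_0$. So any sum of distinct operators
$\partial_s$ is a well defined element of $\End(K)$.

Let $\mathcal F^*$ be the family of all sets
\[
\{(n_1,\beta_1),\dots,(n_k,\beta_k)\}\subseteq\omega\times\alpha,\qquad
n_1<\dots<n_k,\quad\beta_1>\dots>\beta_k,
\]
including the empty set. It is closed under subsets. It has no infinite strictly
increasing chain, since that would give an infinite decreasing sequence of
ordinals. As $\mathcal F^*$ can be well ordered, it carries a rank function
\[
r(t)=\sup\{r(t\cup\{p\})+1\mid p\notin t,\ t\cup\{p\}\in\mathcal F^*\}.
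\]
By induction on $\beta_k$, the set displayed above has rank $\ge\beta_k$. So
$r(\emptyset)\ge\alpha$.

Since $|\omega\times\alpha|=|\alpha|$, there is a map $f$ from $B$ onto
$\omega\times\alpha$. Let $\mathcal F$ be the family of finite $t\subseteq B$ such
that $f$ is injective on $t$ and $f[t]\in\mathcal F^*$. Put $r(t)=r(f[t])$. As $f$
is onto, $r$ satisfies the same recursion on $\mathcal F$. For $t\in\mathcal F$
let
\[
T_t=\sum_{t\subseteq s\in\mathcal F}\partial_{s\setminus t}.
\]
Then $T_t(1)=1$, so $T_t\ne0$. For $a\in K$ the Leibniz rule gives the finite sum
\[
[T_t,a]=\sum_{u}(\partial_ua)\,T_{t\cup u},
\]
where $u$ ranges over the nonempty sets disjoint from $t$ with
$t\cup u\in\mathcal F$. In particular $[T_t,b]=T_{t\cup\{b\}}$ whenever
$b\in B\setminus t$ and $t\cup\{b\}\in\mathcal F$.

We show $\ord(T_t)=r(t)$ by induction on $r(t)$. The formula for $[T_t,a]$ gives
$T_t\in D_{r(t)+1}$, and the formula for $[T_t,b]$ gives $\ord(T_t)\ge r(t)$. So
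$T_\emptyset$ is as required.
\end{proof}

\begin{mainthm}\label{thm:main}
$(ZF)$ Let $K$ be a rigid field of characteristic $0$, and let $G=\bG(K)$. Then
$G$ is centerless, and:
\begin{enumerate}
\item $G^\alpha=G\cdot\{1+\widetilde T\mid T\in D_{1+\alpha}\}$ for every
$\alpha$.
\item If $K$ has no nonzero derivation, then $G$ is complete. Otherwise
$\omega\le\tau_G\le\theta_{\seqs K}$.
\item If some transcendence basis of $K$ can be mapped onto $\seqs K$, then
$\tau_G=\theta_K$.
\end{enumerate}
\end{mainthm}

\begin{proof}
By Conclusion \ref{con:nor}, the tower of $G$ is its normalizer tower in
$\widehat G$. By Conclusion \ref{con:Nhat}(1), a group $X$ between $G$ and
$\widehat G$ equals $G\cdot\{1+\widetilde T\mid T\in D(X)\}$. We have $D(G)=D_1$
and $\chi(G)=K^\times$. So Claim \ref{cla:step} and Observation \ref{obs:D}(1)
give $D(G^\alpha)=D_{1+\alpha}$ by induction. This proves (1), and shows that
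$\tau_G$ is the least $\alpha$ with $D_{1+\alpha+1}=D_{1+\alpha}$.

Now (2) follows from Observation \ref{obs:D} and Claim \ref{cla:upper}. If $B$ is
a basis as in (3), then $\theta_B=\theta_K=\theta_{\seqs K}>\omega$, and Claim
\ref{cla:lower} gives $\tau_G\ge\theta_B$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:C}(1)]
In $ZF$ we have $|\seqs\R|=|\R|$, so Theorem \ref{thm:A}(2) is the case $K=\R$ of
the main theorem.

In $ZFC$, an infinite transcendence basis of $K$ has cardinality
$|K|=|\seqs K|$, so the height is $\theta_K=|K|^+$. This applies to $\R$. It also
applies to any countable real closed subfield of $\R$ of infinite transcendence
degree. Such a field is rigid, because its automorphisms preserve the order and
fix $\Q$.

Finally let $H$ be the identity component of $G=\bG(\R)$. It is large and normal
in $G$. It contains $V$, with $D(H)=D_1$ and $\chi(H)=\R_{>0}$. The positive reals
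generate $\R$ additively, so Claim \ref{cla:step} gives $D(H^1)=D_2$. Since
$G\le H^1$, we get $H^1=G^1$. The two towers agree from then on.
\end{proof}

\section{Lie Groups and the Baire Property}\label{sec:baire}

In this section we assume $ZF+DC+BP$. Lie groups are real and have countably many
components, so they are Polish. We write $X_\circ$ for the identity component of
$X$. We use the following known facts.

\begin{fact}\label{fact}\mbox{}
\begin{enumerate}
\item A Baire measurable homomorphism between Polish groups is continuous
\cite[9.10]{Ke}. So, under our assumption, every homomorphism between Polish
groups is continuous.
\item If $H$ is centerless, then its centralizer in every $H^\alpha$ is trivial
\cite[Section 3]{KS}.
\item Let $\fh$ be a subideal of a finite dimensional Lie algebra $\fk$, with zero
centralizer in $\fk$. Then the intersection of the lower central series of $\fh$
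is an ideal of $\fk$, and its centralizer in $\fk$ lies in $\fh$ \cite{Sc}. Hence
$\dim\fk\le(\dim\fh)^2+\dim\fh$.
\end{enumerate}
\end{fact}

\begin{claim}\label{cla:lie}
Let $X$ be a Lie group with Lie algebra $\fk$, and assume that $X_\circ$ has
trivial centralizer in $X$. Then $\Ad$ embeds $X$ in $\Aut(\fk)$, the group of
automorphisms of the real Lie algebra $\fk$, and $\Aut(X)$ is the normalizer of
$\Ad(X)$ in that group.
\end{claim}

\begin{proof}
The kernel of $\Ad$ is the centralizer of $X_\circ$. An automorphism $\sigma$ of
$X$ is continuous, so it has a differential, and
$\Ad(\sigma x)=d\sigma\,\Ad(x)\,d\sigma^{-1}$. Conversely, the normalizer acts on
$\Ad(X)$ by automorphisms. The action is faithful because $\fk$ is centerless.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Every additive map $\R\to\R$ is continuous, so $\R$ has no nonzero derivation. By
Main Theorem \ref{thm:main}, $\bG(\R)$ is complete.

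Now let $H$ be a centerless connected Lie group with Lie algebra $\fh$. By Claim
\ref{cla:lie}, $H^1=\Aut(\fh)$. We claim that each $H^n$ with $1\le n<\omega$ is a
semialgebraic group of matrices, and hence a Lie group with finitely many
components. Assume this for $n$, and let $\fh_n$ be the Lie algebra of $H^n$. By
Fact \ref{fact}(1), $H\le(H^n)_\circ$, so by Fact \ref{fact}(2) we can apply Claim
\ref{cla:lie} to $H^n$. The group $\Ad(H^n)$ and its normalizer in $\Aut(\fh_n)$
are semialgebraic by the Tarski--Seidenberg theorem. This proves the claim for
$n+1$.

Each of $\fh,\fh_1,\fh_2,\dots$ is an ideal of the next, and $\fh$ has zero
centralizer in each. By Fact \ref{fact}(3) their dimensions are bounded. Fix
$n\ge1$ with $\dim\fh_{n+1}=\dim\fh_n$. Put $J=\Aut(\fh_n)$, regard $H^n$ and
$H^{n+1}$ as subgroups of $J$, and let $I=(H^n)_\circ$. This is the group of inner
automorphisms of $\fh_n$, so it is normal in $J$. The groups $\Gamma=H^n/I$ and
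$H^{n+1}/I=\nor_{J/I}(\Gamma)$ are finite. So $\Gamma$ has finite centralizer in
$J/I$. It follows that for every countable $Y\subseteq J/I$ the set
\[
Y^*=\{x\in J/I\mid x\Gamma x^{-1}\subseteq Y\}
\]
is countable.

Let $\Gamma_\alpha=\nor^\alpha_{J/I}(\Gamma)$. Since
$\Gamma_{\alpha+1}\subseteq\Gamma_\alpha^*$, the group $\Gamma_\alpha$ is
countable for $\alpha<\omega_1$. Its preimage in $J$ is then a Lie group with
identity component $I$, and Claim \ref{cla:lie} applies to it. By induction,
$H^{n+\alpha}$ is this preimage for all $\alpha<\omega_1$.

We finish with the counting argument that Thomas uses for finitely generated
groups \cite{Th2}. By $DC$, $\omega_1$ is regular. For $\gamma<\omega_1$ let
$b(\gamma)<\omega_1$ be least with
$\Gamma_\gamma^*\cap\Gamma_{\omega_1}\subseteq\Gamma_{b(\gamma)}$. Take a
countable limit ordinal $\delta$ closed under $b$. If $x\in\Gamma_{\delta+1}$,
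then the finite set $x\Gamma x^{-1}$ lies in $\Gamma_\gamma$ for some
$\gamma<\delta$. So $x\in\Gamma_{b(\gamma)}\subseteq\Gamma_\delta$. Hence
$\tau_H\le n+\delta<\omega_1$.
\end{proof}

\begin{conclusion}\label{con:indep}
If $ZF$ is consistent, then $ZF+DC$ neither proves nor refutes that every
centerless connected Lie group has a countable automorphism tower.
\end{conclusion}

\begin{proof}
Shelah \cite{Sh84} proved that $ZF+DC+BP$ is consistent if $ZF$ is. Now use
Theorems \ref{thm:A}(1) and \ref{thm:B}.
\end{proof}

\begin{rem}
In Solovay's generic extension \cite{So}, the inner model $L(\R)$ satisfies
$ZF+DC+BP$. There the single group $\bG(\R)$ is complete in $L(\R)$ and has height
$\fc^+$ in the full universe. For a countable centerless group, on the other
hand, the two towers coincide by \cite{KS}.
\end{rem}

\section{With Choice: A Compact Example}\label{sec:2adic}

We now assume $ZFC$ and take $K=\Q_2$. Let $H$ be a compact open subgroup of
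$\bG(\Q_2)$. It is large, because $2^kv\to0$, $\exp(2^kx)\to1$ and $1+2^k\to1$ as
$k\to\infty$. So $H$ is centerless, and its tower is its normalizer tower in
$\widehat G$. Fix $z\in H$, the multiplication by an integer $m\ge2$.

The finite stages add no discontinuous operators. Instead they repeatedly divide
a translation by $2$, as in the tower of the infinite dihedral group (see
\cite[Section 1.4]{ThB}).

\begin{claim}\label{cla:omega}
$V_6\le H^\omega$ and $D(H^\omega)\subseteq D_1$.
\end{claim}

\begin{proof}
Let $L_n=H^n\cap V$. Taking commutators with $z$ gives
$L_n\subseteq L_{n+1}\subseteq(m-1)^{-1}L_n$. So every $L_n$ is a compact open
subgroup of $V$, and in particular a $\Z_2$-module.

If $T\in D(H^n)$, then $\widetilde TL_n\subseteq L_n$. So the additive map $T$ is
bounded on a neighborhood of $0$. It is therefore continuous, and $T\in D_1$.

Next, $\chi(H^n)$ preserves the lattice $L_n\cap V_6$, so
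$\chi(H^n)\subseteq\Z_2^\times=1+2\Z_2$. Let $w\in L_n\cap V_6$ and $x\in H^n$.
The commutator of $x$ with the translation $w/2$ is the translation
$(\chi(x)-1)w/2\in\Z_2w\subseteq L_n$. Hence $w/2\in H^{n+1}$, and so
$V_6\le H^\omega$.
\end{proof}

\begin{claim}\label{cla:sandwich}
$D_\beta\subseteq D(H^{\omega+\beta})\subseteq D_{1+\beta}$ for every $\beta$.
Hence $D(H^\alpha)=D_\alpha$ for $\alpha\ge\omega^2$.
\end{claim}

\begin{proof}
We use induction on $\beta$. The case $\beta=0$ is Claim \ref{cla:omega}, and
limits are clear. At a successor, Claim \ref{cla:step} gives the first inclusion
at once. For the second, let $T\in D(H^{\omega+\beta+1})$. The set
$\{a\in K\mid[T,a]\in D_{1+\beta}\}$ is a $\Q$-subspace of $\Q_2$. By Claim
\ref{cla:step} it contains the nonempty open set $\chi(H)$, so it is all of
$\Q_2$. Thus $T\in D_{1+\beta+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(2)]
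Put $\kappa=\fc^+$. By Claims \ref{cla:lower} and \ref{cla:sandwich},
$\tau_H\ge\kappa$.

For the other inequality let $W=V_6\rtimes(1+E)$ and
$W_\alpha=V_6\rtimes\{1+\widetilde T\mid T\in D_\alpha\}$. These subgroups are
normal in $\widehat G$, and $H^\alpha\cap W=W_\alpha$ for $\alpha\ge\omega^2$. By
Conclusion \ref{con:Nhat}(1), $|\widehat G/W|\le\fc$. So there is
$X\subseteq H^\kappa$ with $|X|\le\fc$ and $H^\kappa\subseteq XW$.

Suppose that $y\in\widehat G$ normalizes $H^\kappa$. Choose $\alpha$ with
$\omega^2\le\alpha<\kappa$ such that $H^\alpha$ contains $X$, $yXy^{-1}$ and
$y^{-1}Xy$. Then $H^\alpha=XW_\alpha$, so $y$ normalizes $H^\alpha$. Thus
$y\in H^{\alpha+1}\le H^\kappa$, and $\tau_H=\kappa$.

Finally, every $2$-adic analytic group has an open subgroup that is a
topologically finitely generated pro-$2$ group \cite[Chapter 8]{DDMS}. We may take
$H$ to be such a subgroup.
\end{proof}

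\end{document}
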